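\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\calU}{\mathcal{U}}
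\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\rb}{\vartriangleleft}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sens}{\mathrm{sens}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The uniqueness problem for weak Pinsker filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Austin's theorem, one can split Bernoulli shifts off an ergodic system until its entropy is exhausted. The factors that remain at the successive stages form a \emph{weak Pinsker filtration}. We settle the uniqueness problem for these filtrations. On every ergodic system of positive finite entropy, there is a continuum of non-isomorphic weak Pinsker filtrations with any prescribed sequence of entropies; on a Bernoulli shift, they can be non-standard in Vershik's sense. Their germ, however, is unique: any two of them become interlaced after an automorphism of the system. They are unique along a subsequence if and only if the system is the product of a Bernoulli shift and a zero entropy system. Finally, every choice of the Bernoulli shifts exhibits the system as a confined extension of such a product, and this extension can be made trivial exactly when the filtration satisfies a cosiness criterion. In particular, a system with an I-cosy weak Pinsker filtration is Bernoulli.
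\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

This paper is about the ways in which Bernoulli shifts can be split off an ergodic system $\bfX := (X, \A, \mu, T)$ of positive finite entropy. Austin \cite{austin} proved that $\bfX$ is the product of a Bernoulli shift and a system of arbitrarily small entropy. Repeating the operation, one gets factors
$$\A = \F_0 \supset \F_{-1} \supset \F_{-2} \supset \cdots$$
whose entropies tend to $0$, and each of which is the product of the next one with a Bernoulli shift. Such a sequence is called a \emph{weak Pinsker filtration}.

Our starting point is the work of Benzoni, Roy and de la Rue \cite{BRR} on confined extensions. As they explain, that notion was designed for the theory of dynamical filtrations \cite{LR, benzoniConfined}, an equivariant version of Vershik's theory of filtrations \cite{vershik}. A major prospective use of this theory, set out by Benzoni in \cite{benzoniWP}, is to describe positive entropy systems, and non-Bernoulli K-systems in particular, through their weak Pinsker filtrations. For this one has to know what such a filtration says about the system, and \cite{benzoniWP} asks the following questions.
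\begin{enumerate}[label=(Q\arabic*)]
\item Are two weak Pinsker filtrations on the same system, with the same entropies, isomorphic? In particular, is every weak Pinsker filtration on a Bernoulli shift of product type?
\item If a system has a weak Pinsker filtration which is standard, or I-cosy, is it Bernoulli?
\end{enumerate}
Two earlier results bear on (Q1), the uniqueness problem. Thouvenot's theorem that Bernoulli shifts can be cancelled from direct products \cite{thouvenot2008} implies that the two filtrations are isomorphic on every finite range of indices. Benzoni \cite{benzoniWP}, using ideas of Thouvenot, showed that a weak Pinsker filtration on a Bernoulli shift has a subsequence of product type. We answer both questions, and we identify a part of the filtration that is always an invariant of the system.

In Section \ref{sect:cosy}, we observe that $\bfX$ is a confined extension of the factor generated by its Pinsker factor and by all the Bernoulli shifts that were split off. We then characterize the filtrations for which this extension can be made trivial (Theorem \ref{thm:cosy}). It follows that, for weak Pinsker filtrations, \emph{I-cosy, standard and product type are equivalent}, so the answer to (Q2) is yes. For general dynamical filtrations, I-cosiness does not imply standardness \cite{benzoniConfined}.

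In Section \ref{sect:germ}, we prove that \emph{any two weak Pinsker filtrations on $\bfX$ are interlaced after an automorphism of $\bfX$} (Theorem \ref{thm:germ}). Thus Austin's decomposition has a canonical germ at entropy zero. This germ and the entropy determine the system.

In Section \ref{sect:continuum}, we show that the answer to (Q1) is no, for every system and every sequence of entropies: \emph{there is always a continuum of isomorphism classes} (Theorem \ref{thm:continuum}). On a Bernoulli shift, our examples are not standard even when the dynamics is forgotten.

In Section \ref{sect:lacunary}, we ask whether interlacing can be improved to an isomorphism along a subsequence, as in Vershik's lacunary isomorphism theorem. This holds \emph{if and only if $\bfX$ is the product of a Bernoulli shift and a zero entropy system} (Theorem \ref{thm:lacunary}).

\subsection{Notation and reminders on relatively Bernoulli extensions}

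All systems are invertible and act on standard probability spaces. Throughout, $\bfX := (X, \A, \mu, T)$ is ergodic, $0 < h(\bfX) < \infty$, and $\Pi$ is its Pinsker factor. Logarithms are natural. A \emph{factor} is an invariant sub-$\s$-algebra modulo null sets, and we also regard it as a system. We write $\B \otimes \sC$ for $\B \vee \sC$ when $\B$ and $\sC$ are independent, and $h(\sC \,|\, \B) := h(\B \vee \sC) - h(\B)$.

A \emph{process} is a sequence $\xi(t) = \xi(0) \circ T^t$, $t \in \bbZ$, with values in a finite set. It generates a factor $\s(\xi)$, and $\xi[a,b)$ denotes the word $(\xi(t))_{a \leq t < b}$. We set $d(\xi, \eta) := \mu(\xi(0) \neq \eta(0))$, and $d(\xi, \B)$ is the infimum of $d(\xi, \eta)$ over $\B$-measurable processes $\eta$. Processes \emph{converge in law} when their finite-dimensional laws converge. Distances between laws on a finite set are in total variation. A \emph{code} $f(\eta_1, \dots, \eta_r)$ is a process whose value at time $0$ is a function of finitely many coordinates of $\eta_1, \dots, \eta_r$.

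An \emph{innovation from $\B$ to $\sC$} is an i.i.d.\ process $\beta$, possibly constant, such that $\sC = \B \otimes \s(\beta)$. If there is one, $\sC$ is \emph{relatively Bernoulli} over $\B$, and we write $\B \rb \sC$. This relation is transitive.

We use Ornstein's theorems \cite{ornstein} freely: Bernoulli shifts of equal entropy are isomorphic, and factors of Bernoulli shifts, on any alphabet, are Bernoulli. So, when $\B \rb \sC$, an innovation can be given any law of entropy $h(\sC \,|\, \B)$. The factor it generates can also be written as a finite or countable product of Bernoulli factors, with any entropies of the right sum. We need two further results.

\begin{thm}[Thouvenot \cite{thouvenot1975}; see also \cite{kieffer}] \label{thm:thouvenot}
Let $\B$ be a factor of $\bfX$.
\begin{enumerate}[label=(\roman*)]
\item If $\B \subset \sC \subset \D$ are factors and $\B \rb \D$, then $\B \rb \sC$.
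\item Assume that, for every process $\xi$ and every $\eps > 0$, there is a factor $\sC$ with $\B \rb \sC$ and $d(\xi, \sC) < \eps$. Then $\B \rb \A$.
\end{enumerate}
\end{thm}
Statement (ii) is the stability of relatively Bernoulli processes under relative $\bar d$-limits, applied to a finite generator.

\begin{thm}[Austin \cite{austin}] \label{thm:austin}
For every factor $\B$ of $\bfX$ and every $\eps > 0$, there is a factor $\sC \supset \B$ such that $h(\sC \,|\, \B) < \eps$ and $\sC \rb \A$.
\end{thm}

\subsection{Weak Pinsker filtrations and real-time joinings}

\begin{defi}[\cite{benzoniWP}]
A \emph{weak Pinsker filtration} on $\bfX$ is a sequence of factors $\F := (\F_n)_{n \leq 0}$ such that $\F_0 = \A$, $\F_{n-1} \rb \F_n$ for all $n$, and $h(\F_n) \to 0$ as $n \to -\infty$. Two such filtrations $\F$ and $\sG$ are \emph{isomorphic} if some isomorphism of the underlying systems sends $\F_n$ onto $\sG_n$ for every $n$.
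\end{defi}

We always assume that $\F_{n-1} \neq \F_n$; this only discards repetitions and filtrations with finitely many distinct terms. A \emph{profile} is a strictly increasing sequence $(h_n)_{n \leq 0}$ with $h_0 = h(\bfX)$ and $h_n \to 0$ as $n \to -\infty$. We write $\Delta_n := h_n - h_{n-1}$. The profile of $\F$ is $(h(\F_n))_{n \leq 0}$. It is shown in \cite{benzoniWP} that every profile occurs, and that $\bigcap_n \F_n = \Pi$.

In a self-joining $\lambda$, the two copies of a factor or a process are marked with $'$ and $''$, and we set
$$d_\lambda(\xi) := \lambda\big(\xi'(0) \neq \xi''(0)\big).$$
Joinings need not be ergodic. They form a compact set for convergence on measurable rectangles. Given factors $\D \subset \sC$, we say that $\lambda$ is \emph{independent over $\D$ on $\sC$} if
$$\int f' g'' \, d\lambda = \int \bbE[f \,|\, \D] \, \bbE[g \,|\, \D] \, d\mu$$
for all bounded $\sC$-measurable $f$ and $g$. The two copies of any $\D$-measurable function then coincide.

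\begin{defi}
A \emph{real-time joining} of an increasing chain of factors $(\B_i)_{i \leq r}$ is a self-joining $\lambda$ of $\B_r$ such that, for each step $\B_{i-1} \subset \B_i$ of the chain, $\B_i'$ and $\B_{i-1}''$ are conditionally independent given $\B_{i-1}'$, and the same holds with the two copies exchanged.
\end{defi}

The first condition says that $\int f' g'' \, d\lambda = \int \bbE[f \,|\, \B_{i-1}]' \, g'' \, d\lambda$ when $f$ is $\B_i$-measurable and $g$ is $\B_{i-1}$-measurable. So real-time joinings form a closed set. If $\beta$ is an innovation from $\B_{i-1}$ to $\B_i$, then in a real-time joining each of $\beta'$ and $\beta''$ is independent of $\B_{i-1}' \vee \B_{i-1}''$.

\begin{defi}
Let $\D \subset \Pi$ be a factor. A weak Pinsker filtration $\F$ is \emph{I-cosy over $\D$} if, for every process $\xi$ and every $\eps > 0$, there is a real-time joining $\lambda$ of $\F$ which is independent over $\D$ on some $\F_m$ and satisfies $d_\lambda(\xi) < \eps$.
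\end{defi}

For trivial $\D$, this is the dynamical I-cosiness of Lanthier and de la Rue \cite{LR}. A dynamical filtration is of \emph{product type} if $\F_n = \bigvee_{k \leq n} \sC_k$ for mutually independent factors $\sC_k$, and \emph{standard} if it can be immersed in one of product type. All we need about standardness is that product type implies standard, which implies I-cosy \cite{LR}.

\section{Confined extensions and the I-cosiness criterion}
\label{sect:cosy}

In this section, we decide when the innovations of a weak Pinsker filtration can be chosen so as to generate it.

\begin{thm} \label{thm:cosy}
Let $\F$ be a weak Pinsker filtration on $\bfX$ and let $\D \subset \Pi$ be a factor. Then $\F$ is I-cosy over $\D$ if and only if there are innovations $\beta_n$ from $\F_{n-1}$ to $\F_n$ such that
$$\F_n = \D \otimes \s(\beta_k, \, k \leq n) \quad \text{for every } n \leq 0.$$
\end{thm}

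Taking $\D$ trivial and applying Ornstein's theorem to each innovation, we get the answer to (Q2).

\begin{cor}
For a weak Pinsker filtration, I-cosiness, standardness and product type are equivalent. They force the system to be Bernoulli, and the filtration is then determined up to isomorphism by its profile.
\end{cor}

Section \ref{sect:confined} describes what an arbitrary sequence of innovations leaves out. Section \ref{sect:copy} turns joinings into new innovations, and Section \ref{sect:cosy_end} concludes.

\subsection{The confined extension attached to a sequence of innovations}
\label{sect:confined}

Recall from \cite{benzoniConfined, BRR} that $\bfX$ is a \emph{confined} extension of a factor $\E$ if the product measure is the only self-joining of $\bfX$ that makes $\E'$ and $\E''$ independent. The next proposition follows from Berg's argument on additive entropy \cite{berg}, which we reproduce.

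\begin{prop} \label{prop:confined}
Let $\F$ be a weak Pinsker filtration on $\bfX$, and let $\beta_n$ be any innovations from $\F_{n-1}$ to $\F_n$. Then $\bfX$ is a confined extension of $\E := \Pi \otimes \s(\beta_n, \, n \leq 0)$.
\end{prop}

\begin{proof}
We have $h(\E) = \sum_n h(\F_n \,|\, \F_{n-1}) = h(\bfX)$. Let $\lambda$ make $\E'$ and $\E''$ independent, and set $\W := \Pi' \vee \A''$. Since $h(\A' \vee \A'') = 2h(\bfX)$ and $h(\W) = h(\bfX)$, we get $h(\A' \,|\, \W) = h(\A')$. The same holds for the entropy $h^{(N)}$ of the $N$-th power of the transformation.

Let $P$ be a finite $\A'$-measurable partition, and $\mathscr{P}$ the factor it generates under the $N$-th power. Then
$$h^{(N)}(\mathscr{P} \,|\, \W) + h^{(N)}(\A' \,|\, \mathscr{P} \vee \W) = h^{(N)}(\mathscr{P}) + h^{(N)}(\A' \,|\, \mathscr{P}) < \infty.$$
Each term on the left is at most the corresponding term on the right, so they are equal. Hence
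$$H(P \,|\, \W) \geq h^{(N)}(\mathscr{P} \,|\, \W) = h^{(N)}(\mathscr{P}) \geq H\Big(P \,\Big|\, \bigvee_{t \geq N} T^{-t}P\Big).$$
The tail $\s$-algebra of $P$ lies in $\Pi'$, so letting $N \to \infty$ gives $H(P \,|\, \W) \geq H(P \,|\, \Pi')$. Therefore $\A'$ and $\A''$ are conditionally independent given $\Pi'$, and by symmetry also given $\Pi''$. For bounded $f$ and $g$, we obtain
$$\int f' g'' \, d\lambda = \int \bbE[f \,|\, \Pi]' \, \bbE[g \,|\, \Pi]'' \, d\lambda = \int f \, d\mu \int g \, d\mu,$$
because $\Pi'$ and $\Pi''$ are independent.
\end{proof}

With $\D = \Pi$, Theorem \ref{thm:cosy} says that this confined extension can be made trivial exactly when $\F$ is I-cosy over $\Pi$.

\subsection{Copying a joining by a change of innovations}
\label{sect:copy}

The idea that isomorphisms are dense among joinings goes back to Burton and Rothstein (see \cite{BKS}). We need a relative version in which the base is only approximately right, and we prove it directly.

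\begin{lem} \label{lem:copy}
Let $(\zeta, \beta', \beta'')$ be a stationary finite-valued process in which each of $\beta'$ and $\beta''$ is i.i.d.\ of law $p$ and independent of $\zeta$. Let $\B$ be a non-atomic factor of $\bfX$, and $\beta$ an i.i.d.\ process of law $p$ independent of $\B$. Assume that some $\B$-measurable processes $\zeta_j$, on the alphabet of $\zeta$, converge in law to $\zeta$. Then there are innovations $\tilde\beta_j$ from $\B$ to $\B \otimes \s(\beta)$, of law $p$, such that $(\zeta_j, \beta, \tilde\beta_j)$ converges in law to $(\zeta, \beta', \beta'')$.
\end{lem}

\begin{proof}
\emph{Step 1: permutations of words.} Let $q$ be a fully supported probability on a finite set $\Sigma$, and $\kappa$ a coupling of $q$ with itself. We construct bijections $\Phi_m$ of $\Sigma^m$, preserving $q^{\otimes m}$, with the following property: if $u$ has law $q^{\otimes m}$, the empirical law of the pairs $(u_i, \Phi_m(u)_i)$ tends to $\kappa$ in probability as $m \to \infty$.

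Let $W_\tau$ be the set of words of length $m$ in which each letter $a$ occurs $\tau_a$ times, and put $\theta := \min_a \tau_a / (m q_a)$. The matrix $\lfloor \theta m \kappa(a,b) \rfloor$ has row sums and column sums bounded by $\tau$. The total deficits of the rows and of the columns agree, so we can increase its entries to get an integer matrix $\Gamma_\tau$ whose row sums and column sums equal $\tau$. Note that $\Gamma_\tau / m \to \kappa$ when $m \to \infty$ and $\tau / m \to q$.

Join $u \in W_\tau$ to $v \in W_\tau$ when each pair $(a,b)$ occurs $\Gamma_\tau(a,b)$ times among the $(u_i, v_i)$. This bipartite graph has at least one edge. It is regular, because permutations of coordinates preserve it and act transitively on each side. By Hall's theorem it has a perfect matching, which defines $\Phi_m$ on $W_\tau$. The measure $q^{\otimes m}$ is uniform on each $W_\tau$, and the law of large numbers gives the required property.

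\emph{Step 2: the new innovation.} Fix $N \geq 1$ and $\eps > 0$. For each word $w$ of length $N$, let $\kappa_w$ be the law of $(\beta'[0,N), \beta''[0,N))$ given $\zeta[0,N) = w$. By hypothesis, it is a coupling of $p^{\otimes N}$ with itself. If $w$ has probability $0$, we take the product coupling. Let $\Phi_{w,m}$ be the bijections given by Step 1. Choose $m_0$ such that, for all $w$ and all $m \geq m_0$, the expected empirical law is within $\eps$ of $\kappa_w$. Choose $M$ such that $\eps M$ exceeds $m_0$ times the number of words $w$.

By the strong form of Rokhlin's lemma \cite{ornstein}, $\B$ contains a tower of height $NM$ and measure at least $1 - \eps$ whose base is independent of $\zeta_j[0,NM)$. Cut each passage of an orbit through the tower into $M$ blocks of length $N$. For each $w$, consider the $m$ blocks of that passage on which $\zeta_j$ reads $w$, and apply $\Phi_{w,m}$ to the list of the words that $\beta$ reads on them. Leave $\beta$ unchanged outside the tower. This defines a process $\tilde\beta$. Conditionally on $\B$, the map $\beta \mapsto \tilde\beta$ is a bijection preserving $p^{\otimes \bbZ}$. So $\tilde\beta$ is an innovation of law $p$ from $\B$ to $\B \otimes \s(\beta)$.

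Pick a random point of the base, and one of the $M$ blocks uniformly. The words $w$ that occur fewer than $m_0$ times fill a proportion at most $\eps$ of the blocks. So the law of what $(\zeta_j, \beta, \tilde\beta)$ reads on the chosen block is within $2\eps$ of
$$\sum_w \mu(\zeta_j[0,N) = w) \, \delta_w \otimes \kappa_w,$$
and this tends to the law of $(\zeta, \beta', \beta'')[0,N)$ as $j \to \infty$. A window of length $\ell$ lies inside a block with probability at least $1 - \eps - \ell/N$. By stationarity of $(\zeta, \beta', \beta'')$, the $\ell$-dimensional laws of the two triples thus differ by at most $3\eps + \ell/N + o(1)$ as $j \to \infty$. It remains to let $N \to \infty$ and $\eps \to 0$ slowly with $j$.
\end{proof}

\begin{prop} \label{prop:innovations}
Let $\D \subset \B_{-1} \rb \B_0 \rb \cdots \rb \B_r$ be factors of $\bfX$, with $\B_{-1} \neq \B_0$. Let $\lambda$ be a real-time joining of $(\B_0, \dots, \B_r)$ which is independent over $\D$ on $\B_0$. For every $\B_r$-measurable process $\xi$ and every $\eps > 0$, there are innovations $\tilde\beta_i$ from $\B_{i-1}$ to $\B_i$, $0 \leq i \leq r$, such that
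$$d\big(\xi, \, \D \otimes \s(\tilde\beta_0, \dots, \tilde\beta_r)\big) \leq d_\lambda(\xi) + \eps.$$
\end{prop}

\begin{proof}
Take any innovations $\beta_0, \dots, \beta_r$. Choose a $\B_0$-measurable process $\eta$ and a code $f$ such that $d(\xi, f(\eta, \beta_1, \dots, \beta_r)) < \eps/4$.

We first find $\D \otimes \s(\beta_0)$-measurable processes $\eta_j$ such that $(\eta, \eta_j)$ converges in law to the pair $(\eta', \eta'')$ under $\lambda$. Adjoin to $\bfX$ an independent copy $\beta^\circ$ of $\beta_0$. In $\s(\beta^\circ)$, take a Rokhlin tower of height $N$ and measure at least $1 - 1/N$, and a variable $U$ which is uniformly distributed conditionally on the base. When the orbit enters the base at time $t$, use $U \circ T^t$ to draw $\eta^\circ[t,t+N)$ from the conditional law of $\eta[t,t+N)$ given $\D$. Outside the tower, give $\eta^\circ$ a fixed value. The process $\eta^\circ$ is $\D \otimes \s(\beta^\circ)$-measurable.

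Suppose that the position in the tower is such that $[0,\ell)$ lies within one passage. Given this position and $\B_0$, the law of $\eta^\circ[0,\ell)$ is the conditional law of $\eta[0,\ell)$ given $\D$. Since $\lambda$ is independent over $\D$ on $\B_0$, the $\ell$-dimensional laws of $(\eta, \eta^\circ)$ and $(\eta', \eta'')$ differ by at most $(\ell + 1)/N$.

Now replace $\beta^\circ$ by the shifted process $\beta_0(\cdot + L)$ in the definition of $\eta^\circ$, and call the result $\eta^L$. Then $(\eta, \eta^L)$ converges in law to $(\eta, \eta^\circ)$ as $L \to \infty$. Indeed, $\eta[0,\ell)$ can be approximated using $\B_{-1}$ and finitely many coordinates of $\beta_0$, and $\eta^\circ[0,\ell)$ using $\B_{-1}$ and finitely many coordinates of $\beta^\circ$. The errors are unchanged by the replacement, and so is the joint law of the approximations when $L$ is large. A diagonal choice of $N$ and $L$ gives the $\eta_j$.

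We next apply Lemma \ref{lem:copy} for $i = 1, \dots, r$ in turn, with $\B = \B_{i-1}$, $\beta = \beta_i$, and
$$\zeta = (\eta', \eta'', \beta_1', \beta_1'', \dots, \beta_{i-1}', \beta_{i-1}'').$$
This is allowed because $\lambda$ is a real-time joining, so that each of $\beta_i'$ and $\beta_i''$ is independent of $\zeta$. We get innovations $\tilde\beta_{i,j}$ from $\B_{i-1}$ to $\B_i$ such that
$$(\eta, \eta_j, \beta_1, \tilde\beta_{1,j}, \dots, \beta_r, \tilde\beta_{r,j}) \longrightarrow (\eta', \eta'', \beta_1', \beta_1'', \dots, \beta_r', \beta_r'')$$
in law. Hence the distance between $f(\eta, \beta_1, \dots, \beta_r)$ and $f(\eta_j, \tilde\beta_{1,j}, \dots, \tilde\beta_{r,j})$ converges to $d_\lambda(f(\eta, \beta_1, \dots, \beta_r))$, which is at most $d_\lambda(\xi) + \eps/2$. We conclude by taking $j$ large and $\tilde\beta_0 := \beta_0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:cosy}}
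\label{sect:cosy_end}

We concatenate finite sequences of innovations, as in the static theory \cite{ES}.

\begin{proof}[Proof of Theorem \ref{thm:cosy}]
Assume that $\F$ is I-cosy over $\D$, and that $\beta_{n+1}, \dots, \beta_0$ have been chosen (at the start, $n = 0$). Let $\xi$ be a process and $\eps > 0$. There are an $\F_n$-measurable process $\eta$ and a code $f$, using a window of some length $w$, such that $d(\xi, f(\eta, \beta_{n+1}, \dots, \beta_0)) < \eps$. Take a real-time joining $\lambda$, independent over $\D$ on some $\F_m$, with $d_\lambda(\eta) < \eps/w$. Decreasing $m$, we may assume that $m < n$.

Proposition \ref{prop:innovations}, applied to $\D \subset \F_{m-1} \rb \cdots \rb \F_n$, gives innovations $\beta_m, \dots, \beta_n$ with $d(\eta, \D \otimes \s(\beta_m, \dots, \beta_n)) < \eps/w$. Therefore
$$d\big(\xi, \D \otimes \s(\beta_m, \dots, \beta_0)\big) < 2\eps.$$
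We repeat this step, letting $\eps \to 0$ while $\xi$ visits each element of a countable dense family of processes infinitely often. This gives $\A = \D \otimes \s(\beta_k, \, k \leq 0)$.

Put $\E_n := \D \otimes \s(\beta_k, \, k \leq n) \subset \F_n$. As $\s(\beta_k, \, k > n)$ is independent of $\F_n$, every bounded $\F_n$-measurable $g$ satisfies
$$g = \bbE[g \,|\, \E_n \vee \s(\beta_k, \, k > n)] = \bbE[g \,|\, \E_n].$$
So $\F_n = \E_n$.

Conversely, suppose that such innovations exist. Let $\lambda_m$ be the joining in which the two copies share $\D$ and the $\beta_k$ for $k > m$, and have independent $\beta_k$ for $k \leq m$. It is a real-time joining, it is independent over $\D$ on $\F_m$, and $d_{\lambda_m}(\xi) \to 0$ for every $\xi$ as $m \to -\infty$.
\end{proof}

\section{Uniqueness of the germ}
\label{sect:germ}

Let $\Aut(\bfX)$ be the group of automorphisms commuting with $T$, with the weak topology. It is a Polish group, and we let it act on factors and on processes. The goal of this section is the following result.

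\begin{thm} \label{thm:germ}
Let $\F$ and $\sG$ be weak Pinsker filtrations on $\bfX$. There are $\phi \in \Aut(\bfX)$, as close to the identity as we wish, and integers $0 > n_1 > n_2 > \cdots$ such that
$$\sG_{n_1} \supset \phi\F_{n_2} \supset \sG_{n_3} \supset \phi\F_{n_4} \supset \cdots.$$
Each factor in this chain is relatively Bernoulli over the next one.
\end{thm}

We show in Section \ref{sect:small} that factors of small entropy can be moved by automorphisms close to the identity. Section \ref{sect:germ_end} then runs a back-and-forth argument.

\subsection{Moving factors of small entropy}
\label{sect:small}

We use Marton's inequality \cite{marton}: any law $\nu$ on words of length $N$ can be coupled with a product law $p^{\otimes N}$ so that the expected proportion of differing letters is at most $\sqrt{D(\nu \,\|\, p^{\otimes N})/(2N)}$, where $D$ is the Kullback--Leibler divergence.

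\begin{lem} \label{lem:marton}
Let $\beta$ be an i.i.d.\ process independent of a factor $\B$. Let $\sC_1, \sC_2 \supset \B$ be factors with $h(\sC_i \,|\, \B) \leq \delta$. Every joining $\rho$ of $\sC_1$ with $\sC_2$ extends to a self-joining $\lambda$ of $\bfX$ such that
$$d_\lambda(\beta) \leq \sqrt{2\delta}.$$
Moreover, $\A'$ and $\sC_2''$ are conditionally independent given $\sC_1'$, and $\A''$ and $\sC_1'$ are conditionally independent given $\sC_2''$.
\end{lem}

\begin{proof}
Let $p$ be the law of $\beta(0)$. By subadditivity, for every $N$,
$$\tfrac1N H(\beta[0,N) \,|\, \sC_i) \geq h(\s(\beta) \,|\, \sC_i) \geq h(\B \otimes \s(\beta)) - h(\sC_i) \geq H(p) - \delta.$$
So the expected divergence from $p^{\otimes N}$ of the law of $\beta[0,N)$ given $\sC_i$ is at most $N\delta$. By Marton's and Jensen's inequalities, we can couple $\bfX$ with a sequence $\hat\beta$ of law $p^{\otimes \bbZ}$, independent of $\sC_i$, so that $\beta$ and $\hat\beta$ differ on an expected proportion at most $\sqrt{\delta/2}$ of $[0,N)$. Average this coupling over the first $N$ shifts, and take a limit point as $N \to \infty$. We get a joining $\kappa_i$ of $\bfX$ with the Bernoulli shift, in which $\hat\beta$ is independent of $\sC_i$ and $\kappa_i(\beta(0) \neq \hat\beta(0)) \leq \sqrt{\delta/2}$.

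Now start from the product of $\rho$ with a single sequence $\hat\beta$. Attach two copies of $\bfX$ conditionally independently, the $i$-th one according to the conditional law under $\kappa_i$ given $(\sC_i, \hat\beta)$. This defines $\lambda$, and the triangle inequality gives the bound. Since $\hat\beta$ is independent of $\sC_1' \vee \sC_2''$, integrating it out shows that the law of the first copy given $\sC_1' \vee \sC_2''$ is its law given $\sC_1'$. The second copy is treated in the same way.
\end{proof}

\begin{lem} \label{lem:move}
Let $\B \rb \A$ and let $\calU$ be a neighborhood of the identity in $\Aut(\bfX)$. There is $\delta > 0$ with the following property. If $\B \subset \sC_i \rb \A$ for $i = 1, 2$, and $h(\sC_1 \,|\, \B) = h(\sC_2 \,|\, \B) \leq \delta$, then $\psi\sC_2 = \sC_1$ for some $\psi \in \calU$.
\end{lem}

\begin{proof}
Let $\beta$ be an innovation from $\B$ to $\A$. Since $\B$ and $\beta$ generate $\A$, there is $\eps > 0$ such that $\calU$ contains every automorphism $\psi$ which is the identity on $\B$ and satisfies $d(\beta, \psi\beta) \leq 6\eps$. Set $\delta := \eps^2/2$.

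By Theorem \ref{thm:thouvenot}(i), $\B \rb \sC_i$. If $h(\sC_i \,|\, \B) = 0$, then $\sC_1 = \sC_2 = \B$ and there is nothing to prove. So we may assume that $\sC_1$ has positive entropy, and is therefore non-atomic. Ornstein's theorem gives an isomorphism $\theta$ from $\sC_2$ onto $\sC_1$ which is the identity on $\B$. It also gives innovations $\gamma_i$ from $\sC_i$ to $\A$ having the same law. By Lemma \ref{lem:marton}, the graph joining of $\theta$ extends to a self-joining $\lambda$ with $d_\lambda(\beta) \leq \eps$.

Choose $\sC_i$-measurable processes $\eta_i$ and codes $f_i$ with $d(\beta, f_i(\eta_i, \gamma_i)) \leq \eps$. Under $\lambda$, the processes $f_1(\eta_1', \gamma_1')$ and $f_2(\eta_2'', \gamma_2'')$ are at distance at most $3\eps$. The process $\zeta := (\eta_1', \eta_2'')$ has the law of $(\eta_1, \theta\eta_2)$. It is measurable with respect to $\sC_1' = \sC_2''$, hence independent of $\gamma_1'$ and independent of $\gamma_2''$. Apply Lemma \ref{lem:copy} over $\sC_1$, with the constant sequence $\zeta_j := (\eta_1, \theta\eta_2)$. We get an innovation $\tilde\gamma$ from $\sC_1$ to $\A$, with the law of $\gamma_2$, such that
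$$d\big(f_1(\eta_1, \gamma_1), f_2(\theta\eta_2, \tilde\gamma)\big) \leq 4\eps.$$
Let $\psi$ be the automorphism which agrees with $\theta$ on $\sC_2$ and sends $\gamma_2$ to $\tilde\gamma$. Then $\psi\beta$ is within $\eps$ of $f_2(\theta\eta_2, \tilde\gamma)$, so $d(\beta, \psi\beta) \leq 6\eps$.
\end{proof}

The next proof takes the join of two factors of small entropy, a device already used for the cancellation theorem (see \cite{thouvenot2008, benzoniWP}).

\begin{lem} \label{lem:absorb}
Let $\F$ be a weak Pinsker filtration on $\bfX$, let $\K \rb \A$ have positive entropy, and let $\calU$ be a neighborhood of the identity. For every sufficiently negative $n$, there is $\psi \in \calU$ with $\psi\F_n \subset \K$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:austin}, there is $\B \rb \K$ with $h(\B) < h(\K)$. Take $\delta$ from Lemma \ref{lem:move} for $\B$ and $\calU$, with $\delta < h(\K \,|\, \B)$. Suppose that $h(\F_n) < \delta/2$. Theorem \ref{thm:austin} gives $\sC_2 \supset \B \vee \F_n$ such that $\sC_2 \rb \A$ and $h(\sC_2 \,|\, \B) < \delta$. Splitting an innovation from $\B$ to $\K$, we find $\B \rb \sC_1 \rb \K$ with $h(\sC_1) = h(\sC_2)$. Lemma \ref{lem:move} gives $\psi \in \calU$ with $\psi\F_n \subset \psi\sC_2 = \sC_1 \subset \K$.
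\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:germ}}
\label{sect:germ_end}

We start with an observation. Given a chain $\K_j \rb \cdots \rb \K_0 = \A$, fix an innovation for each step. An automorphism of $\K_j$ extends to $\bfX$ by acting trivially on these innovations. The extension preserves $\K_0, \dots, \K_j$, and it depends continuously on the automorphism.

\begin{proof}[Proof of Theorem \ref{thm:germ}]
We construct automorphisms $\phi_j$ and integers $0 = n_0 > n_1 > \cdots$ such that, at stage $j$, the factors
$$\K_i := \sG_{n_i} \ \text{ ($i$ odd)}, \qquad \K_i := \phi_j\F_{n_i} \ \text{ ($i$ even)}, \qquad 0 \leq i \leq j,$$
form a decreasing chain. Since $\K_i \rb \A$, all the steps of such a chain are relatively Bernoulli, by Theorem \ref{thm:thouvenot}(i). We begin with $\phi_1 := \mathrm{Id}$ and $n_1 := -1$.

At stage $j$, set $\E_n := \phi_j\F_n$ if $j$ is odd, and $\E_n := \sG_n$ if $j$ is even. Then $(\E_n)_{n \leq n_{j-1}}$ is, up to a shift of the indices, a weak Pinsker filtration on the system $\K_{j-1}$. Lemma \ref{lem:absorb} gives $n_{j+1} < n_j$ and an automorphism $\psi$ of $\K_{j-1}$, as close to the identity as we wish, such that $\psi\E_{n_{j+1}} \subset \K_j$. Extend $\psi$ to $\bfX$ so that it preserves $\K_0, \dots, \K_{j-1}$.
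\begin{itemize}
\item If $j$ is odd, set $\phi_{j+1} := \psi\phi_j$. The factors $\K_0, \dots, \K_j$ are unchanged, and $\phi_{j+1}\F_{n_{j+1}} \subset \sG_{n_j}$.
\item If $j$ is even, set $\phi_{j+1} := \psi^{-1}\phi_j$. Only $\K_j$ changes. It becomes $\psi^{-1}\K_j$, which is still contained in $\K_{j-1}$ and now contains $\sG_{n_{j+1}}$.
\end{itemize}
This completes stage $j+1$.

Fix a complete compatible metric on $\Aut(\bfX)$. At each stage, we can make $\phi_{j+1}$ as close to $\phi_j$ as we wish. So we can arrange that $\phi_j$ converges to some $\phi$ in a prescribed neighborhood of the identity. Conditions of the form $\phi\F_a \subset \sG_b$ or $\phi^{-1}\sG_b \subset \F_a$ are closed, so all the inclusions pass to the limit. The last assertion is again Theorem \ref{thm:thouvenot}(i).
\end{proof}

Let $\F$ and $\sG$ now be weak Pinsker filtrations on two ergodic systems $\bfX$ and $\bfY$ of positive finite entropy. Say that they have \emph{the same germ} if there is an isomorphism $\phi$ from some $\F_m$ onto a factor $\phi\F_m \rb \sG_0$ such that every $\sG_n$ contains some $\phi\F_k$, and every $\phi\F_k$, $k \leq m$, contains some $\sG_n$.

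\begin{cor} \label{cor:germ}
Whatever the choice of $\F$ and $\sG$, the systems $\bfX$ and $\bfY$ are isomorphic if and only if $h(\bfX) = h(\bfY)$ and $\F$ and $\sG$ have the same germ.
\end{cor}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:germ}. If they hold, both systems are the product of $\F_m$ with a Bernoulli shift of entropy $h(\bfX) - h(\F_m)$.
\end{proof}

\section{A continuum of weak Pinsker filtrations}
\label{sect:continuum}

In this section, we answer (Q1).

\begin{thm} \label{thm:continuum}
Let $\bfX$ be an ergodic system of positive finite entropy, and let $(h_n)_{n \leq 0}$ be a profile. Then $\bfX$ carries a continuum of pairwise non-isomorphic weak Pinsker filtrations with this profile. They can all be chosen non-standard in Vershik's sense, and in particular not of product type, even when $\bfX$ is Bernoulli.
\end{thm}

Section \ref{sect:sens} introduces the invariant that separates the filtrations. Section \ref{sect:markov} places a Markov chain inside a Bernoulli shift at an arbitrarily small cost in entropy, and Section \ref{sect:chain} chooses the chain. We conclude in Section \ref{sect:continuum_end}.

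\subsection{Sensitivity to factors of small entropy}
\label{sect:sens}

Consider a chain $\B \rb \B_1 \rb \cdots \rb \B_r = \A$. We measure how much a process must change when a small part of the first step is resampled.

\begin{defi}
For a process $\xi$ and $\delta > 0$, set
$$\sens(\xi, \delta \,;\, \B, \B_1, \dots, \B_r) := \sup_{\sC} \, \inf_{\lambda} \, d_\lambda(\xi).$$
Here $\sC$ runs over the factors with $\B \subset \sC \subset \B_1$ and $h(\sC \,|\, \B) \leq \delta$, and $\lambda$ runs over the real-time joinings of $(\sC, \B_1, \dots, \B_r)$ that are independent over $\B$ on $\sC$.
\end{defi}

This quantity is preserved by isomorphisms. It changes by at most $2d(\xi, \eta)$ when $\xi$ is replaced by $\eta$.

\begin{lem} \label{lem:sens}
Let $\beta$ be a $\B_1$-measurable i.i.d.\ process independent of $\B$, and let $\gamma_i$ be innovations from $\B_{i-1}$ to $\B_i$, $2 \leq i \leq r$. If $\xi(0)$ is measurable with respect to
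$$\B \vee \s(\beta(t), \, |t| \leq w) \vee \s(\gamma_2, \dots, \gamma_r),$$
then $\sens(\xi, \delta \,;\, \B, \B_1, \dots, \B_r) \leq (2w+1)\sqrt{2\delta}$.
\end{lem}

\begin{proof}
Given $\sC$, apply Lemma \ref{lem:marton} in the system $\B_1$, with $\sC_1 = \sC_2 = \sC$ and with $\rho$ the relatively independent joining over $\B$. We get a real-time joining of $(\sC, \B_1)$ with $d_\lambda(\beta) \leq \sqrt{2\delta}$. Extend it to the whole chain by taking $\gamma_i' = \gamma_i''$, independent of all that precedes. Then $\xi'(0) = \xi''(0)$ unless $\beta'(t) \neq \beta''(t)$ for some $|t| \leq w$.
\end{proof}

\subsection{Markov chains carried by sparse point processes}
\label{sect:markov}

Consider a Markov chain $(y_k)_{k \leq 0}$ in which $y_k$ has law $\nu_k$ on a finite set $E_k$. Let $K_k$ be the transition kernel from $E_{k-1}$ to $E_k$. We say that the chain \emph{forgets its past} if, for every $k$, the expected distance between $\nu_k$ and the law of $y_k$ given $y_m$ tends to $0$ as $m \to -\infty$.

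\begin{prop} \label{prop:markov}
Assume that the chain forgets its past, and let $(a_k)_{k \leq 0}$ be positive numbers. On some Bernoulli shift, there are factors $(\sH_k)_{k \leq 0}$ and $\sH_k$-measurable processes $Y_k$ such that:
\begin{enumerate}[label=(\roman*)]
\item $Y_k(0)$ has law $\nu_k$, and its law given $\sH_{k-1}$ is $K_k(Y_{k-1}(0), \cdot)$;
\item $h(\sH_k) \leq a_k$, and $h(\sH_k) \to 0$ as $k \to -\infty$;
\item $\sH_{k-1} \rb \sH_k$.
\end{enumerate}
\end{prop}

The states of the chain will be marks, handed from a sparse point process to a denser one. This is in the spirit of the joining of marked Poisson processes in \cite[Section 2.4]{BRR}. The point process changes only along a lacunary set of indices, which allows us to build all the marks from an i.i.d.\ sequence by coupling from the past.

\begin{proof}
\emph{Construction.} Choose $0 = k_0 > k_1 > \cdots$ such that the expected distance between $\nu_{k_j}$ and the law of $y_{k_j}$ given $y_{k_{j+1}}$ is at most $2^{-j}$. Put $I_j := \{k_{j+1} + 1, \dots, k_j\}$. By maximal coupling, there is a measurable map
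$$\Gamma_j : E_{k_{j+1}} \times E_{k_j} \times [0,1] \longrightarrow \prod_{k \in I_j} E_k$$
with the following properties. If $Z$ has law $\nu_{k_j}$ and $U$ is uniform and independent of $Z$, then $\Gamma_j(y, Z, U)$ has the law of the path $(y_k)_{k \in I_j}$ started from $y_{k_{j+1}} = y$. If moreover $y$ is drawn independently with law $\nu_{k_{j+1}}$, the last coordinate of this path equals $Z$ with probability at least $1 - 2^{-j}$.

Take independent variables $V(t)$, $Z_j(t)$, $U_j(t)$, for $t \in \bbZ$ and $j \geq 0$, where $Z_j(t)$ has law $\nu_{k_j}$ and the others are uniform on $[0,1]$. The shift in $t$ is a Bernoulli shift. Let $1 > p_0 > p_1 > \cdots > 0$ be numbers to be fixed below, and set
$$M_j(t) := \mathbf{1}_{\{V(t) \leq p_j\}}, \qquad \tau_j(t) := \max\{u \leq t \,:\, M_j(u) = 1\}.$$
The point processes $M_j$ decrease with $j$, so $\tau_l \circ \tau_j = \tau_l$ for $l \geq j$. We look for processes satisfying
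\begin{equation} \label{eq:recursion}
(Y_k(t))_{k \in I_j} = \Gamma_j\big(Y_{k_{j+1}}(t), \, Z_j(\tau_j(t)), \, U_j(\tau_j(t))\big), \qquad j \geq 0.
\end{equation}

Define $Y^J_k(t)$ for $k \geq k_J$ by setting $Y^J_{k_J}(t) := Z_J(\tau_J(t))$ and using \eqref{eq:recursion} for $j < J$. For fixed $t$, conditioning on $V$ shows that the variables $Z_j(\tau_j(t))$ and $U_j(\tau_j(t))$, $j \geq 0$, are independent and have their original laws. So $(Y^J_k(t))_{k \geq k_J}$ has the law of the chain. Moreover, with probability at least $1 - 2^{-J}$, we have $Y^{J+1}_{k_J}(t) = Y^J_{k_J}(t)$, and then $Y^{J+1}_k(t) = Y^J_k(t)$ for all $k \geq k_J$. By the Borel--Cantelli lemma, $Y^J_k(t)$ is almost surely constant for large $J$.

The limits $Y_k$ satisfy \eqref{eq:recursion}, and $Y_k(0)$ has law $\nu_k$. For $k \leq k_j$, the process $Y_k$ is a function of $(M_l, Z_l, U_l)_{l \geq j}$, and $Y_k(t) = Y_k(\tau_j(t))$. For $k \in I_j$, we define
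$$\sH_k := \s(Y_i, \, i \leq k) \vee \s(M_l, \, l \geq j).$$

\emph{Proof of (i).} Let $k \in I_j$. Condition on $V$ and on $(Z_l, U_l)_{l > j}$. This determines $Y_i$ for $i \leq k_{j+1}$. The paths $(Y_i(u))_{i \in I_j}$ at the points $u$ of $M_j$ are then independent, and each follows the chain started from $Y_{k_{j+1}}(u)$. Conditioning further on the $Y_i$, $i < k$, and using the Markov property, we obtain:
\begin{quote}
$(*)$ given $\sH_{k-1} \vee \s(M_j)$, the variables $Y_k(u)$, for $M_j(u) = 1$, are independent with laws $K_k(Y_{k-1}(u), \cdot)$.
\end{quote}
Taking $u = \tau_j(0)$ gives (i).

\emph{Proof of (ii).} Let $W_j(t)$ be the path $(Y_k(t))_{k \in I_j}$ if $M_j(t) = 1$, and a blank symbol otherwise. The process $W_j$ determines $M_j$ and the $Y_k$, $k \in I_j$, and
$$H(W_j(0)) \leq H(p_j, 1 - p_j) + p_j \sum_{k \in I_j} \log \#E_k.$$
The integers $k_j$ do not depend on the $p_j$. So we can choose $p_j$ small enough for this bound to be at most $2^{-j-1} \min\{a_k \,:\, k_{j+1} < k \leq 0\}$. For $k \in I_j$, we get
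$$h(\sH_k) \leq \sum_{l \geq j} H(W_l(0)) \leq 2^{-j} \min(a_k, a_0).$$

\emph{Proof of (iii).} For $k \in I_j$, we have $\sH_k = \sH_{k-1} \vee \s(M_j, Y_k)$. If $k - 1 \in I_j$, then $M_j$ is $\sH_{k-1}$-measurable. Otherwise, given $\sH_{k-1}$, the process $M_j$ is obtained from $M_{j+1}$ by adding each vacant site independently with probability $(p_j - p_{j+1})/(1 - p_{j+1})$. Together with $(*)$, this shows that the conditional law of $(M_j, Y_k)$ can be produced equivariantly from $\sH_{k-1}$ and an independent finite-valued i.i.d.\ process. At each site, that process supplies one coin and one sample of $K_k(y, \cdot)$ for every $y \in E_{k-1}$. So, as an extension of $\sH_{k-1}$, the system $\sH_k$ is isomorphic to an intermediate factor of a relatively Bernoulli extension. Theorem \ref{thm:thouvenot}(i) gives (iii).
\end{proof}

\subsection{A chain whose copies rarely meet}
\label{sect:chain}

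We use a variant of an example of Tsirelson (see \cite{CL}). Let $q_0 := 16$, $q_{k-1} := q_k^2$, and $E_k := \bbF_{q_k}^2$ with the uniform law $\nu_k$. As $\#E_{k-1} = q_k^4$, we can fix a bijection between $E_{k-1}$ and the polynomials of degree at most $3$ over $\bbF_{q_k}$. For such a polynomial $P$, let $K_k(P, \cdot)$ be the uniform law on the graph $\{(x, P(x))\} \subset E_k$.

The values of a uniform $P$ at two distinct points are uniform and independent. So $\nu_{k-1} K_k = \nu_k$. Let $g$ be a real function on $E_k$ with mean $0$, and let $\bar g(x)$ be the mean of $g(x, \cdot)$. Then
$$\|K_k g\|_2^2 = \frac{\|g\|_2^2}{q_k} + \frac{1}{q_k^2} \sum_{x \neq x'} \bar g(x) \bar g(x') = \frac{\|g\|_2^2}{q_k} - \frac{1}{q_k^2} \sum_x \bar g(x)^2 \leq \frac{\|g\|_2^2}{q_k}.$$
Hence the chain forgets its past. On the other hand, two distinct graphs share at most $3$ points. Therefore
\begin{equation} \label{eq:apart}
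\text{if } P \neq Q, \text{ every coupling of } K_k(P, \cdot) \text{ and } K_k(Q, \cdot) \text{ gives the diagonal mass} \leq 3/q_k.
\end{equation}
Note that $\sum_{k \leq 0} 3/q_k < 1/4$.

\subsection{Conclusion of the proof of Theorem \ref{thm:continuum}}
\label{sect:continuum_end}

We let the chain move only at the times of a set $S$, and we recover $S$, up to a finite set, from the sensitivities.

\begin{proof}[Proof of Theorem \ref{thm:continuum}]
\emph{Choice of the scales.} Extract from any weak Pinsker filtration on $\bfX$ a subsequence $(\sL_n)_{n \leq 0}$ such that $h(\sL_n) \leq \Delta_n/3$. Thus $\sL_0 \rb \A$. Let $\alpha_n$ be an innovation from $\sL_{n-1}$ to $\sL_n$. Take processes $\eta_n$ such that the finite $\s$-algebras $\s(\eta_n(0))$ increase to $\sL_0$ as $n \to -\infty$. For each $n$, choose an integer $w_n$ and a process $\bar\eta_n$ on the same alphabet, with $d(\eta_n, \bar\eta_n) \leq 2^n$, such that $\bar\eta_n(0)$ is measurable with respect to
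$$\sL_{n-1} \vee \s(\alpha_n(t), \, |t| \leq w_n) \vee \s(\alpha_{n+1}, \dots, \alpha_0).$$
Finally, fix $0 < \delta_n \leq \Delta_n/3$ with $(2w_n + 1)\sqrt{2\delta_n} \leq 2^n$.

\emph{The filtrations.} Let $S = \{s_0 > s_{-1} > s_{-2} > \cdots\}$ be an infinite set of non-positive integers. Apply Proposition \ref{prop:markov} to the chain of Section \ref{sect:chain}, with $a_k := \delta_{s_k}$. Set $\sH^S_n := \sH_k$, where $k$ is the largest index such that $s_k \leq n$. So $\sH^S_n = \sH^S_{n-1}$ when $n \notin S$. Let $\chi_n$, $n \leq 0$, be independent i.i.d.\ processes of entropies
$$\Delta_n - h(\sL_n \,|\, \sL_{n-1}) - h(\sH^S_n \,|\, \sH^S_{n-1}) \geq \Delta_n/3,$$
and put $\R_n := \s(\chi_i, \, i \leq n)$. On the product of the systems $\sL_0$, $\sH_0$ and $\R_0$, define
$$\F^S_n := \sL_n \otimes \sH^S_n \otimes \R_n.$$
This is a weak Pinsker filtration, and $h(\F^S_n) = \sum_{i \leq n} \Delta_i = h_n$. The system $\sH_0 \otimes \R_0$ is Bernoulli of entropy $h(\A \,|\, \sL_0)$, so the product system is isomorphic to $\bfX$. We write
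$$\sens^S_n(\xi) := \sens(\xi, \delta_n \,;\, \F^S_{n-1}, \F^S_n, \dots, \F^S_0).$$

\emph{Times outside $S$.} We claim that, for every process $\xi$,
\begin{equation} \label{eq:outside}
\sens^S_n(\xi) \longrightarrow 0 \quad \text{as } n \to -\infty, \ n \notin S.
\end{equation}
Given $\eps > 0$, there is $m$ such that $\xi$ is within $\eps$ of a process whose value at time $0$ is measurable with respect to $\s(\eta_m(0)) \vee \sH_0 \vee \s(\chi_i, \, i > m)$. Let $n \leq m$, $n \notin S$. Express $\eta_m(0)$ as a function of $\eta_n(0)$, and replace $\eta_n$ by $\bar\eta_n$. This moves the process by at most $2^n$.

Because $n \notin S$, the factor $\sH_0$ is generated by $\sH^S_{n-1}$ and by innovations of $\sH^S$ at times $i > n$. So Lemma \ref{lem:sens} applies to the new process, with $\beta = \alpha_n$, $w = w_n$, and the innovations of $\F^S$ obtained by grouping those of $\sL$, $\sH^S$ and $\R$. We get $\sens^S_n(\xi) \leq 2\eps + 3 \cdot 2^n$, which proves \eqref{eq:outside}.

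\emph{Times in $S$.} We claim that
\begin{equation} \label{eq:inside}
\sens^S_n(Y_0) \geq 3/4 \quad \text{for every } n \in S.
\end{equation}
Let $n = s_k$ and $\sC := \F^S_{n-1} \vee \sH_k$. Then $h(\sC \,|\, \F^S_{n-1}) \leq h(\sH_k) \leq \delta_n$. Let $\lambda$ be a real-time joining of $(\sC, \F^S_n, \dots, \F^S_0)$ which is independent over $\F^S_{n-1}$ on $\sC$. Given $\F^S_{n-1}$, the variables $Y_k'(0)$ and $Y_k''(0)$ are independent and uniform on a set of $q_k$ points. So they agree with probability $1/q_k$.

Now let $i > k$, and condition on both copies of $\F^S_{s_i - 1}$. By Proposition \ref{prop:markov}(i) and the real-time property, $Y_i'(0)$ and $Y_i''(0)$ have laws $K_i(Y_{i-1}'(0), \cdot)$ and $K_i(Y_{i-1}''(0), \cdot)$. Then \eqref{eq:apart} gives
\begin{equation} \label{eq:step}
\lambda\big(Y_i'(0) = Y_i''(0)\big) \leq \lambda\big(Y_{i-1}'(0) = Y_{i-1}''(0)\big) + 3/q_i.
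\end{equation}
Summing over $i$, we get $\lambda(Y_0'(0) = Y_0''(0)) < 1/4$, which proves \eqref{eq:inside}.

\emph{Counting.} The numbers $\delta_n$ do not depend on $S$. Suppose that $\phi$ is an isomorphism from $\F^S$ onto $\F^{S'}$. By \eqref{eq:inside}, $\sens^{S'}_n(\phi Y_0) \geq 3/4$ for all $n \in S$. By \eqref{eq:outside}, the set $S \setminus S'$ is then finite. By symmetry, so is $S' \setminus S$. There is a continuum of infinite sets of non-positive integers modulo finite sets, so we have a continuum of isomorphism classes.

\emph{Non-standardness.} Inequality \eqref{eq:step} does not use the invariance of $\lambda$. Consider any real-time coupling of $\F^S$, invariant or not, in which the two copies of some $\F^S_m$ are independent. For $s_k \leq m$, the variables $Y_k'(0)$ and $Y_k''(0)$ agree with probability $q_k^{-2}$. By \eqref{eq:step}, $Y_0'(0)$ and $Y_0''(0)$ agree with probability less than $1/4$. So $\F^S$ fails the static I-cosiness criterion, and it is not standard in Vershik's sense \cite{ES}.
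\end{proof}

\begin{rmq}
Suppose that $\bfX$ is Bernoulli. For the filtrations $\F^S$, every sequence of innovations generates a \emph{proper} factor, and $\bfX$ is a confined extension of that factor by Proposition \ref{prop:confined}. So the failure of uniqueness on Bernoulli shifts is carried by confined extensions that no change of innovations removes.
\end{rmq}

\section{Uniqueness along a subsequence}
\label{sect:lacunary}

We end by determining when the interlacing of Theorem \ref{thm:germ} can be replaced by equalities. Part (i) below extends the result of \cite{benzoniWP} on Bernoulli shifts. Part (ii) shows that it fails for all the remaining systems, including every non-Bernoulli K-system.

\begin{thm} \label{thm:lacunary}
Let $\F$ be a weak Pinsker filtration on $\bfX$.
\begin{enumerate}[label=(\roman*)]
\item Assume that $\Pi \rb \A$. For every weak Pinsker filtration $\sG$ on $\bfX$ with the profile of $\F$, there is $\phi \in \Aut(\bfX)$ such that $\phi\F_n = \sG_n$ for infinitely many $n$.
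\item Otherwise, there is a weak Pinsker filtration $\sG$ on $\bfX$, with the profile of $\F$, for which no such $\phi$ exists.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
Suppose that $\phi_j\F_{n_i} = \sG_{n_i}$ for $0 = n_0 > \cdots > n_j$. We work in the system $\sG_{n_j}$. By Theorem \ref{thm:thouvenot}(i), it is relatively Bernoulli over $\Pi$. For $n < n_j$, it is also relatively Bernoulli over $\phi_j\F_n$ and over $\sG_n$. These two factors contain $\Pi$ and have the same entropy, which tends to $0$. So Lemma \ref{lem:move}, with $\B = \Pi$, gives $n_{j+1} < n_j$ and an automorphism $\psi$ of $\sG_{n_j}$, as close to the identity as we wish, such that $\psi\phi_j\F_{n_{j+1}} = \sG_{n_{j+1}}$. Extend $\psi$ to $\bfX$ so that it preserves $\sG_{n_0}, \dots, \sG_{n_j}$, and set $\phi_{j+1} := \psi\phi_j$. As in Section \ref{sect:germ_end}, we can make $\phi_j$ converge, and the equalities pass to the limit.
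\end{proof}

\begin{proof}[Proof of (ii)]
Let $(h_n)$ be the profile of $\F$. By Theorem \ref{thm:thouvenot}(ii), there are a process $\xi$ and $c > 0$ such that
\begin{equation} \label{eq:far}
d(\xi, \K) \geq 2c \quad \text{for every factor } \K \text{ with } \Pi \rb \K.
\end{equation}
By Lemma \ref{lem:sens} and approximation, for each process $\eta$ and each $m < 0$, we have $\sens(\eta, \delta \,;\, \F_m, \A) \to 0$ as $\delta \to 0$. A diagonal argument over a countable dense family of processes then gives numbers $\delta_m > 0$ such that
\begin{equation} \label{eq:Fsmall}
\sens(\eta, \delta_m \,;\, \F_m, \A) \longrightarrow 0 \quad \text{as } m \to -\infty, \text{ for every process } \eta.
\end{equation}
We build $\sG$ so that this fails. The factor $\sG_m$ will be a very remote term of $\F$, completed by an independent Bernoulli factor.

Fix $m_0 < 0$ with $h_{m_0} < \Delta_0$. Write the factor generated by an innovation from $\F_{-1}$ to $\A$ as a product of Bernoulli factors $\B_m$ of entropies $\Delta_m$, $m \leq m_0$, and one more Bernoulli factor. Put $\E_m := \bigotimes_{i \leq m} \B_i$, so that $h(\E_m) = h_m$. Splitting $\B_m$ into a countable product in turn, we find, for all sufficiently negative $b$, factors $\B_{m,b} \rb \B_m$ of entropy $\Delta_m - h_b$ which increase to $\B_m$ as $b \to -\infty$. Set
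$$\sG_{m,b} := \F_b \otimes \E_{m-1} \otimes \B_{m,b}.$$
Then $h(\sG_{m,b}) = h_m$ and $\sG_{m,b} \rb \A$. Also, $\sG_{m-1,b'} \subset \sG_{m,b}$ when $b' \leq b$.

We claim that, for each $m \leq m_0$, there are arbitrarily negative $b$ such that
\begin{equation} \label{eq:Glarge}
\sens(\xi, \delta_m \,;\, \sG_{m,b}, \A) \geq c.
\end{equation}
Suppose not. Fix $a \leq -1$ with $h_a \leq \delta_m$, and let $\sC := \F_a \otimes \E_m$. For $b \leq a$, the factor $\sC$ contains $\sG_{m,b}$, and $h(\sC \,|\, \sG_{m,b}) = h_a \leq \delta_m$. So, for all sufficiently negative $b$, there is a real-time joining $\lambda_b$ of $(\sC, \A)$, independent over $\sG_{m,b}$ on $\sC$, with $d_{\lambda_b}(\xi) < c$. Let $\lambda$ be a limit point as $b \to -\infty$. It is a real-time joining of $(\sC, \A)$, and $d_\lambda(\xi) \leq c$.

We have $\sC = \F_a \otimes \E_{m-1} \otimes \B_m$, where $\F_b$ decreases to $\Pi$ and $\B_{m,b}$ increases to $\B_m$. By the martingale convergence theorems, applied to products of functions of these three factors, $\bbE[f \,|\, \sG_{m,b}] \to \bbE[f \,|\, \D]$ in $L^2$ for every $f \in L^2(\sC)$, where $\D := \Pi \otimes \E_m$. So $\lambda$ is independent over $\D$ on $\sC$. Apply Proposition \ref{prop:innovations} to the chain
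$$\D \subset \F_{a-1} \otimes \E_m \rb \sC \rb \A.$$
It gives a factor $\K = \Pi \otimes \E_m \otimes \s(\tilde\beta_0, \tilde\beta_1)$ with $d(\xi, \K) < 2c$. Since $\Pi \rb \K$, this contradicts \eqref{eq:far}, and the claim is proved.

Choose $b(m_0) > b(m_0 - 1) > \cdots$ satisfying \eqref{eq:Glarge}, and set $\sG_m := \sG_{m,b(m)}$ for $m \leq m_0$. Define the remaining terms, with the right entropies, by splitting an innovation from $\sG_{m_0}$ to $\A$. By Theorem \ref{thm:thouvenot}(i), $\sG$ is a weak Pinsker filtration, and its profile is $(h_n)$. If $\phi\F_m = \sG_m$ for infinitely many $m$, then \eqref{eq:Glarge} gives $\sens(\phi^{-1}\xi, \delta_m \,;\, \F_m, \A) \geq c$ for infinitely many $m$. This contradicts \eqref{eq:Fsmall}.
\end{proof}

\begin{rmq}
The examples of Section \ref{sect:continuum} fail to be of product type for a reason that is visible without the dynamics. We do not know whether a weak Pinsker filtration on a Bernoulli shift can be standard in Vershik's sense without being of product type as a dynamical filtration. By Theorem \ref{thm:cosy}, this asks whether, on a Bernoulli shift, the couplings given by static I-cosiness can always be chosen invariant.
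\end{rmq}

\end{document}
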